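\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Uniqueness of boson stars in anti-de Sitter space]{Uniqueness of ground state boson stars in anti-de Sitter space at all amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Einstein equations with a negative cosmological constant and a massless complex scalar field have exactly one static, spherically symmetric, nodeless boson star for each central amplitude, in every spacetime dimension $d+1\ge4$. These ground states form a single $C^1$ curve, along which the frequency measured at the center increases from $d$ to $\infty$. We also show that excited states exist for every amplitude and every number of nodes. Away from anti-de Sitter space these solutions were known only numerically. Uniqueness is proved by shooting. The variation of the metric obeys a damped oscillator equation, and we control its sign by means of explicit invariant regions.
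\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an integer $d\ge3$, put $n=d-1$, and let a dot denote $d/dt$, where $t=\log r$. We study the system
\begin{gather}
(y\dot\phi)^{\cdot}+\frac{\omega^2r^{2n}}{y}\,\phi=0,\qquad
\dot y=\sigma f(r),\qquad
\dot\sigma=\sigma\Big(\dot\phi^2+\frac{\omega^2r^{2n}}{y^2}\,\phi^2\Big),\label{ode}\\
\phi=a,\qquad \frac{d\phi}{dr}=0,\qquad \sigma=1,\qquad r^{1-n}y=1\qquad\text{at } r=0,\label{init}
\end{gather}
where $f(r)=(n-1)r^{n-1}+(n+1)r^{n+1}$ and $a,\omega>0$. It is the reduction of the Einstein--scalar field equations
\[
\operatorname{Ric}_g=-d\,g+n\operatorname{Re}(\nabla\Phi\otimes\nabla\overline\Phi),\qquad \Box_g\Phi=0
\]
under the ansatz
\[
g=-\sigma^2A\,d\tau^2+\frac{dr^2}{A}+r^2g_{S^n},\qquad A=\frac{y}{\sigma r^{n-1}},\qquad \Phi=e^{i\omega\tau}\phi(r).
\]
Thus $a$ is the central amplitude of the field, and $\omega$ is its frequency in the proper time of an observer at the center. For $a=0$ one obtains anti-de Sitter space (AdS), with $\sigma=1$ and $A=1+r^2$.

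We show in Section~\ref{sec:basic} that every solution is global and that the limit $L(a,\omega)=\lim_{r\to\infty}\phi(r)$ exists. There are three possibilities:
\begin{itemize}
\item $\phi$ is positive and $L>0$,
\item $\phi$ is positive and $L=0$,
\item $\phi$ changes sign.
\end{itemize}
A \emph{boson star} is a solution with $L=0$; these are the solutions of finite mass. It is a \emph{ground state} if $\phi>0$, and a \emph{$k$-th excited state} if $\phi$ has exactly $k$ zeros.

Boson stars were first computed in the late 1960s by Kaup~\cite{Kaup} and by Ruffini and Bonazzola~\cite{RB}, for a massive field in an asymptotically flat spacetime. In 1977, Lieb~\cite{Lieb} proved uniqueness of the ground state in the Newtonian limit; see Choquard, Stubbe and Vuffray~\cite{CSV} for an approach by shooting. In 2000, Bizo\'n and Wasserman~\cite{BW} proved that the asymptotically flat relativistic solutions exist. Their counterparts in AdS were found numerically by Astefanesei and Radu~\cite{AR} in 2003. In AdS the geometry confines the field, so no mass term is needed. The massless model became prominent in 2011, when Bizo\'n and Rostworowski~\cite{BR} used it to exhibit the turbulent instability of AdS. Its boson stars are among the main candidates for solutions that escape this instability~\cite{DHMS}. They were computed by Buchel, Liebling and Lehner~\cite{BLL} and by Maliborski and Rostworowski~\cite{MR}, who parametrize them by the central amplitude.

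The rigorous theory has been limited to a neighborhood of AdS. In 2017, Chru\'sciel, Delay and Klinger~\cite{CDK} constructed small boson stars, for a large class of potentials, by the implicit function theorem. Their solutions are unique among those close to AdS, and they point out that numerical work indicates large solutions beyond the reach of their method. To our knowledge, neither existence nor uniqueness has been proved at large amplitude. For the ground states of the massless field we establish both.

\begin{theorem}\label{thm:main}
Let $d\ge3$. For every $a>0$ there is exactly one $\omega=\omega_0(a)>0$ for which the solution of \eqref{ode}--\eqref{init} is a ground state. The map $\omega_0$ is an increasing $C^1$ diffeomorphism of $(0,\infty)$ onto $(d,\infty)$. It satisfies
\[
d<\omega_0(a)\le d\,e^{2(d+2)a^2}\quad(a>0),\qquad \omega_0(a)\ge a^{-1}e^{a^2/2-1}\quad(a\ge1).
\]
\end{theorem}

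\begin{theorem}\label{thm:excited}
Let $d\ge3$. For every $a>0$ and every $k\ge1$ there is a $k$-th excited state with $\phi(0)=a$.
\end{theorem}

By Theorem~\ref{thm:main}, the branch that bifurcates from the lowest mode of AdS continues to infinite amplitude, never turns back in $a$ or in $\omega$, and contains every ground state. The choice of parameter matters. Numerically, the mass and the charge of boson stars oscillate as $a$ increases~\cite{AR}, so one does not expect uniqueness at fixed mass or charge. The customary discussion of stability in terms of the extrema of the mass as a function of $a$ presupposes a single branch parametrized by $a$, which is what the theorem provides.

The proofs use no numerical computation. We do not prove uniqueness of the excited states, and we do not treat a field of nonzero mass. In both cases the monotonicity described in the next section is no longer available.

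\section{Overview of the method}

\subsection{Toy example: a forced oscillator}\label{sec:toy}
Suppose that $b$ starts at rest and solves
\[
\ddot b+2\dot b+4b=4x(t).
\]
The assumption $x\ge0$ does not imply $b\ge0$, since the response to a short pulse is a multiple of $e^{-t}\sin\sqrt3t$. On the other hand, the response to a unit step is
\[
1-e^{-t}\Big(\cos\sqrt3t+\tfrac1{\sqrt3}\sin\sqrt3t\Big),
\]
which stays between $0$ and $2$. By superposition, $0\le b\le2x$ whenever $x$ is nonnegative and \emph{nondecreasing}.

The oscillator that we meet below has variable coefficients, which depend on the unknown star. In place of an explicit formula we will use a norm on the phase plane that the unforced flow does not increase.

\subsection{Isolating ground states}
We follow the classical strategy of Coffman~\cite{Cof} and Kwong~\cite{Kwong}: if the variation with respect to the shooting parameter has the same sign at infinity at every ground state, then there is only one. Here the goal is
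\begin{equation}\label{goal}
\partial_aL>0,\qquad \partial_\omega L<0\qquad\text{at every ground state.}
\end{equation}
In the Newtonian problem, signs of this kind propagate through a Wronskian~\cite{CSV}: a larger field raises the potential, and a larger potential makes the field decay more slowly. For \eqref{ode} the first implication is in doubt, because the variation $b$ of $\log y$ is the output of an oscillator like the one above.

The remedy is to describe the field by its Pr\"ufer amplitude
\[
\cA=\big(y^2\dot\phi^2+\omega^2r^{2n}\phi^2\big)^{1/2}.
\]
The oscillator is forced exactly by the variation $x$ of $\log\cA$. Along a ground state, $\dot x$ has the sign of the Wronskian, and the Wronskian is a weighted integral of $b$. Hence $b\ge0$ makes $x$ nondecreasing, which in turn keeps $b\ge0$. This gives the first inequality in \eqref{goal}. For the second, we use scaling to trade $\omega$ for the cosmological constant. This adds one explicit forcing term, which needs a separate invariant region.

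\section{Analysis of the radial dynamics}

\subsection{Basic properties of the system}\label{sec:basic}
Throughout we write
\[
p=y\dot\phi,\qquad C=\frac{\dot y}{y},\qquad D=\frac{\omega^2r^{2n}\phi^2}{y^2},\qquad S=\frac{\dot\sigma}{\sigma}=\dot\phi^2+D=\frac{\cA^2}{y^2}.
\]
Integrals are taken with respect to $t$ unless indicated otherwise. It is useful to allow a parameter $\eps\ge0$ by replacing $f$ with
\[
f_\eps=(n-1)r^{n-1}+(n+1)\eps r^{n+1}.
\]
For $\eps>0$, the change of variables $r\mapsto\sqrt\eps\,r$, $y\mapsto\eps^{(n-1)/2}y$ maps the solution with parameters $(a,\omega,\eps)$ to the one with parameters $(a,\omega/\sqrt\eps,1)$. When $\eps$ is not mentioned, it equals $1$.

In terms of $B=r^{1-n}y$, the initial value problem reads
\begin{gather*}
B(r)=\int_0^1\sigma(r\xi)\big((n-1)\xi^{n-2}+(n+1)\eps r^2\xi^n\big)\,d\xi,\\
\frac{d\phi}{dr}=-\frac{\omega^2r}{B(r)}\int_0^1\frac{\xi^n\phi(r\xi)}{B(r\xi)}\,d\xi,\qquad
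\frac{d\sigma}{dr}=r\sigma\Big(\Big(\frac{d\phi}{dr}\Big)^2+\frac{\omega^2\phi^2}{B^2}\Big).
\end{gather*}
After one integration this is a contraction for $(\phi,\sigma)$ near $(a,1)$ on a short interval $[0,r_0]$. So there is a unique local solution, and $\phi$, $d\phi/dr$, $\sigma$ and $B$ depend smoothly on $(a,\omega,\eps)$, uniformly down to $r=0$.

\begin{lemma}\label{lem:basic}
The solution exists for all $r\ge0$, the limit $\sigma_\infty=\sigma(\infty)$ is finite, $|\phi|\le a$, and the zeros of $\phi$ are simple. Moreover:
\begin{enumerate}
\item[(i)] $L$ exists and is a $C^1$ function of the parameters. If $\delta$ is a derivative with respect to $a$, $\omega$ or $\eps$, taken at $\eps=1$, then $\delta\phi\to\delta L$ and $\delta p=O(r^{n-1})$ as $r\to\infty$.
\item[(ii)] If $\phi(r_0)=0$ with $r_0\ge\omega$, then $\phi$ has no further zero and $L\ne0$.
\item[(iii)] If $L=0$, then $\phi=O(r^{-n-1})$ and $p$ has a finite limit $p_\infty\ne0$.
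\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma$ increases from $1$,
\begin{equation}\label{ybounds}
y_0\le y\le\sigma y_0,\qquad y_0:=r^{n-1}(1+r^2),\qquad\text{and hence}\quad C\ge n-1.
\end{equation}
The first equation in \eqref{ode} gives
\begin{equation}\label{amp}
(\cA^2)^{\cdot}=2n\omega^2r^{2n}\phi^2\in[0,2n\cA^2].
\end{equation}
So $\cA$ is positive and nondecreasing, while $r^{-n}\cA$ is nonincreasing with initial value $\omega a$. It follows that the zeros of $\phi$ are simple, that $|\phi|\le a$, and that
\begin{equation}\label{Sbound}
S\le\frac{\omega^2a^2r^{2n}}{y^2}\le\frac{\omega^2a^2r^2}{(1+r^2)^2}.
\end{equation}
Hence $\sigma$ is bounded and the solution is global.

(i) With $\hat p=r^{1-n}p$ and $\hat y=r^{-n-1}y$, the system becomes
\begin{align*}
\dot\phi&=r^{-2}\hat p/\hat y,& \dot{\hat p}&=-(n-1)\hat p-\omega^2\phi/\hat y,\\
\dot\sigma&=r^{-2}\sigma\,(r^{-2}\hat p^2+\omega^2\phi^2)/\hat y^2,& \dot{\hat y}&=-(n+1)\hat y+\sigma\big((n+1)\eps+(n-1)r^{-2}\big).
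\end{align*}
For $r\ge1$ and $\eps$ near $1$, all four unknowns are bounded and $\hat y\ge\eps$. In particular $L$ exists. Now apply $\delta$. The two equations on the right are damped, so $\delta\hat y$ and $\delta\hat p$ at time $t$ are at most a constant times $1+\sup_{[0,t]}(|\delta\phi|+|\delta\sigma|)$ in size. The two on the left carry the integrable factor $r^{-2}$. By Gronwall's inequality all four derivatives are bounded. Therefore $\phi$ and $\delta\phi$ converge at infinity, locally uniformly in the parameters.

(ii) We may assume $p(r_0)>0$. If $p$ stays positive there is nothing to prove. Otherwise let $r_1>r_0$ be its next zero and put $\phi_1=\phi(r_1)>0$. For $r\ge r_1$, the monotonicity of $r^{-n}\cA$ gives $|\phi|\le\phi_1$. Since $y\ge r^{n+1}$, we get $|p|\le\omega^2\phi_1r^{n-1}$ and $|\dot\phi|\le\omega^2\phi_1r^{-2}$. So $|\phi-\phi_1|\le\omega^2\phi_1/(2r_1^2)\le\phi_1/2$.

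(iii) If $L=0$, then $\phi=O(r^{-2})$. A bound $\phi=O(r^{-\gamma})$ with $\gamma<n-1$ gives $p=O(r^{n-1-\gamma})$, and so improves to $\phi=O(r^{-\gamma-2})$. After finitely many steps we reach an exponent $\gamma>n-1$. Then $\dot p$ is integrable and $\phi=O(r^{-n-1})$. Finally, $|p_\infty|=\lim\cA>0$.
\end{proof}

Part (ii) tells us how the number of zeros can change.

\begin{lemma}\label{lem:count}
Suppose that the solution with parameters $(a_*,\omega_*)$ has exactly $k$ zeros. For $(a,\omega)$ close to $(a_*,\omega_*)$, the solution has $k$ zeros if $(-1)^kL(a,\omega)\ge0$, and $k+1$ zeros otherwise.
\end{lemma}

\begin{proof}
Take $R>\omega_*$ beyond the $k$ zeros. Nearby solutions have exactly $k$ zeros in $[0,R]$ and the sign $(-1)^k$ at $R$. By Lemma~\ref{lem:basic}(ii) they have at most one more zero, and they have one exactly when $(-1)^kL<0$.
\end{proof}

\subsection{A priori bounds for positive solutions}
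The functions $C$ and $S$ will be the damping and the stiffness of our oscillator. We need bounds on them that do not depend on $a$ or $\omega$. Put
\[
\lambda=\frac{2(n-1)}{n-1+(n+1)r^2}\in(0,2),\qquad \ell=1-\frac\lambda2,
\]
so that $\dot f=(n+1-\lambda)f$ and $\dot\ell=\lambda\ell$. We also use the weighted integral
\[
\av{v}(t)=\frac1{y(t)}\int_{-\infty}^tyv.
\]

\begin{lemma}\label{lem:apriori}
Suppose that $\phi>0$ on $[0,\infty)$. Then $\av D\le(1+r^2)^{-1}$, and
\begin{align}
S&\le\frac{11}{24}\lambda C,& C+S&\le3+\frac{12\lambda}{5(1+\lambda)}&&\text{if } n=2,\label{ap2}\\
S&\le\frac{2}{3n}\lambda C,& C+S&\le n+\frac53&&\text{if } n\ge3.\label{ap3}
\end{align}
In particular $S\le C\le n+3$.
\end{lemma}

\begin{proof}
Since $\phi>0$, we have $p<0$. Let
\[
h=(n-1)\sigma r^{n-1}=\tfrac12\lambda Cy,\qquad H=\int_{-\infty}^th,\qquad \eta=\frac Hy.
\]
As $\sigma$ is increasing, $h/H\ge n-1$. Also, $1/\eta$ is the average of the increasing function $2/\lambda$ over $(-\infty,t]$ with the weight $\sigma r^{n-1}$. By Chebyshev's inequality it is at least the average with the weight $r^{n-1}$. Thus
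\begin{equation}\label{eta}
\eta\le(1+r^2)^{-1}.
\end{equation}
Now introduce
\[
P=\frac{nyD}{h},\qquad T=\frac{nyS}{h},\qquad U=\frac1H\int_{-\infty}^thP.
\]
These functions are positive and tend to $0$ as $t\to-\infty$. By \eqref{ode} and \eqref{amp},
\[
(yC)^{\cdot}=yC(S+n+1-\lambda),\qquad (yS)^{\cdot}=2nyD-yCS.
\]
The two right-hand sides add up to $(n+1)\dot y+2h(P-1)$. Integrating gives
\begin{equation}\label{CS}
C+S=n+1+2\eta(U-1).
\end{equation}
With this identity, direct differentiation yields
\begin{equation}\label{PTU}
\frac{\dot P}{P}=2\eta(1-U)+\frac{2\dot\phi}{\phi},\qquad \dot U=\frac hH(P-U),\qquad \dot T=2\eta(1-U)T-2n(T-P).
\end{equation}

For $0\le U\le1$ define
\[
F(U)=3U-\tfrac65U^2,\ \ \kappa=1\quad(n=2),\qquad\quad F(U)=2U-\tfrac23U^2,\ \ \kappa=2\quad(n\ge3),
\]
and put $F(U)=F(1)$ for $U\ge1$. Note that $h/H\ge\kappa$. On $[0,1)$ we have
\[
F\ge U,\qquad \kappa F'\ge2(1-U),\qquad \kappa F'(F-U)-2(1-U)F\ge0,
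\]
the last expression being $\frac{12}{25}U^3$ or $\frac49U^3$, respectively. At a point where $P>F(U)$ and $U<1$, we use $\dot\phi<0$ and $\eta\le1$ in \eqref{PTU} to get
\begin{align*}
\big(P-F(U)\big)^{\cdot}&\le2(1-U)P-\kappa F'(P-U)\\
&=\big[2(1-U)F-\kappa F'(F-U)\big]+(P-F)\big[2(1-U)-\kappa F'\big]\le0.
\end{align*}
Where $P>F(U)$ and $U\ge1$, the right derivative of $P-F(U)$ is $\dot P\le0$. Since $P-F(U)\to0$ at $-\infty$, we conclude that $P\le F(U)$ everywhere. As $U$ is an average of $P$, also $U\le F(1)$.

The bounds on $C+S$ now follow from \eqref{eta} and \eqref{CS}; for $n=2$ note that $(1+r^2)^{-1}=3\lambda/(2+2\lambda)$. Likewise $\av D=\eta U/n\le\eta$.

Finally, \eqref{PTU} gives $\dot T\le2nF(U)-2\big(n-(1-U)_+\big)T$, so that
\[
T\le\max_{0\le U\le1}\frac{nF(U)}{n-1+U}.
\]
For $n=2$ this is at most $11/6$, because $72U^2-125U+55$ has negative discriminant. For $n\ge3$ the fraction is at most $(6U-2U^2)/(2+U)\le4/3$, because $(4-3U)(1-U)\ge0$. Since $S=\lambda CT/(2n)$, the proof is complete.
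\end{proof}

\subsection{Comparison with anti-de Sitter space}
Next we locate the frequencies at which a ground state can occur.

\begin{lemma}\label{lem:freq}
\begin{enumerate}
\item[(i)] If $\omega\le d$, then $\phi>0$ and $L>0$.
\item[(ii)] If $\phi>0$ on $[0,\infty)$, then $\omega\le d\sigma_\infty\le d\,e^{2(d+2)a^2}$.
\item[(iii)] A ground state with $a\ge1$ satisfies $a^2\le2+2\log(\omega a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Wherever $\phi\neq0$, the function $u=-p/\phi$ solves the Riccati equation
\begin{equation}\label{riccati}
\dot u=\frac{\omega^2r^{2n}+u^2}{y}.
\end{equation}
For $\omega=d$ and $y=y_0$ it has the solution $u_0=d\,r^d$. Both $u$ and $u_0$ are $O(r^d)$ at the origin.

(i) By \eqref{ybounds}, $(u-u_0)^{\cdot}\le(u+u_0)(u-u_0)/y_0$, and the coefficient is integrable at $-\infty$. Hence $u\le u_0$, that is, $-\dot\phi/\phi\le u_0/y$. So $\phi$ has no zero. Since $u_0/y\to d/\sigma_\infty<d$, the function $\phi$ is not $O(r^{-d})$, and $L>0$ by Lemma~\ref{lem:basic}(iii).

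(ii) Suppose $\omega>d\sigma_\infty$. By \eqref{ybounds}, $v=u/\sigma_\infty-u_0$ satisfies $\dot v>(2u_0v+v^2)/y_0$. Then $v>0$ and
\[
\Big(\frac{(1+r^2)^d}{v}\Big)^{\cdot}\le-\frac{(1+r^2)^d}{y_0}.
\]
The right-hand side is not integrable at $+\infty$, which is a contradiction.

To bound $\sigma_\infty$, observe that $-p=\int_{-\infty}^tyD/\phi\ge y\av D/a$. Thus $\av D\le-a\dot\phi$ and $\int_{-\infty}^\infty\av D\le a^2$. From $(\phi p)^{\cdot}=y(S-2D)$ and the definition of $\av S$,
\begin{equation}\label{avS}
\av S=2\av D+\phi\dot\phi,\qquad \av S^{\cdot}=S-C\av S.
\end{equation}
Therefore $\av S\le2\av D$, and by Lemma~\ref{lem:apriori}
\[
\log\sigma_\infty=\int_{-\infty}^\infty S=\int_{-\infty}^\infty C\av S\le2(n+3)a^2.
\]

(iii) Since $S\ge D$, \eqref{avS} gives $-\phi\dot\phi\le\av D$. We know that $\av D\le(1+r^2)^{-1}$. Also $\av D\le\omega^2a^2r^2$, by \eqref{Sbound} and $\av1\le\av C=1$. By (i) we have $\omega a>1$, and so
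\[
a^2=-2\int_{-\infty}^\infty\phi\dot\phi\le2\int_{-\infty}^\infty\min(\omega^2a^2r^2,1,r^{-2})=2+2\log(\omega a).\qedhere
\]
\end{proof}

\subsection{The equations of variation}
Let $\delta$ be either $a\partial_a$ or $\partial_\eps$, taken at fixed $r$ and $\omega$ and at $\eps=1$. Put $\mu=0$ in the first case and $\mu=1$ in the second. By scaling,
\begin{equation}\label{scaling}
\partial_\eps L=-\frac\omega2\,\partial_\omega L.
\end{equation}
Define
\[
b=\delta\log y,\qquad s=\delta\log\sigma,\qquad x=\delta\log\cA,\qquad W=\phi\,\delta p-p\,\delta\phi.
\]
Since $\delta\log f_\eps=\mu\ell$ and $S=\cA^2/y^2$, the last two equations of \eqref{ode} give
\begin{equation}\label{osc}
\dot b=C(s+\mu\ell-b),\qquad \dot s=2S(x-b).
\end{equation}
For $C=2$, $S=1$ and $\mu=0$ this is the oscillator of Section~\ref{sec:toy}. The first equation of \eqref{ode} gives
\[
(\delta\phi)^{\cdot}=\frac{\delta p-bp}{y},\qquad (\delta p)^{\cdot}=-\frac{\omega^2r^{2n}}{y}(\delta\phi-b\phi).
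\]
Using this, and varying the identity $(\log\cA)^{\cdot}=n\omega^2r^{2n}\phi^2/\cA^2$, we find
\begin{equation}\label{wronsk}
\dot W=ySb,\qquad \dot x=-\frac{2n\omega^2r^{2n}\phi\,p}{\cA^4}\,W.
\end{equation}
As $t\to-\infty$, the functions $b,s,W$ tend to $0$ and $x\to1-\mu$. From \eqref{osc} we read off the behavior at the origin:
\begin{equation}\label{start}
b\sim\frac{n-1}{n+1}\,\omega^2a^2r^2\quad(\mu=0),\qquad\qquad b\sim r^2\quad(\mu=1).
\end{equation}

\subsection{Monotone forcing}
The following lemma is the variable coefficient version of the toy example.

\begin{lemma}\label{lem:monotone}
Let $C,S$ be continuous with $0\le S\le C$ on $(-\infty,t_1]$, and let $x\ge0$ be $C^1$ and nondecreasing there. If
\[
\dot b=C(s-b),\qquad \dot s=2S(x-b),
\]
and $b,s\to0$ as $t\to-\infty$, then $0\le b\le2x$ on $(-\infty,t_1]$.
\end{lemma}

\begin{proof}
The differences $X=x-b$ and $Y=x-s$ satisfy
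\begin{equation}\label{XY}
\dot X=C(Y-X)+\dot x,\qquad \dot Y=-2SX+\dot x.
\end{equation}
With $Z=Y-X/2$, define
\[
\|(X,Y)\|=\begin{cases}\max(|X|,|Y|),& XZ\ge0,\\[2pt] \sqrt{X^2+Z^2},& XZ\le0.\end{cases}
\]
The two expressions agree when $XZ=0$. The unit ball is the square $[-1,1]^2$ with two opposite corners cut off, along the elliptic arcs from $(1,\frac12)$ to $(0,-1)$ and from $(-1,-\frac12)$ to $(0,1)$. It is convex and symmetric, so $\|\cdot\|$ is a norm. Clearly $|X|\le\|(X,Y)\|$ and $\|(1,1)\|=1$.

We claim that the norm does not increase along \eqref{XY} when $\dot x=0$. It suffices to check each of the expressions on the closed sector where it is in use, and by symmetry we may take $X\ge0$. Suppose $Z\ge0$, so that $Y\ge0$. If $X\ge Y$, the norm is $X$, and $\dot X\le0$. If $Y\ge X$, the norm is $Y$, and $\dot Y\le0$. Now suppose $Z\le0$. Then
\[
X\dot X+Z\dot Z=-\frac C2(X^2+Z^2)+\Big(\frac{5C}4-2S\Big)XZ\le-\frac C2(X^2+Z^2)+\frac{3C}4|XZ|\le0.
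\]
This proves the claim.

By Duhamel's formula, for $t_0<t\le t_1$,
\[
\|(X,Y)(t)\|\le\|(X,Y)(t_0)\|+x(t)-x(t_0).
\]
As $t_0\to-\infty$, the right-hand side tends to $x(t)$. Hence $|x-b|\le x$.
\end{proof}

\subsection{Forcing by the cosmological constant}
It remains to treat the term $\mu\ell$ in \eqref{osc}. Let $(\beta,\rho)$ be the solution of
\begin{equation}\label{betarho}
\dot\beta=C(\rho-\beta),\qquad \dot\rho=\lambda\ell-2S\beta
\end{equation}
that vanishes at $-\infty$. Since $S$ is integrable, it is obtained by iteration from the Volterra equations
\[
\beta=\av{C\rho},\qquad \rho=\ell-2\int_{-\infty}^tS\beta.
\]

\begin{lemma}\label{lem:cosmo}
If $\phi>0$ on $[0,\infty)$, then $\beta>0$ for all $t$.
\end{lemma}

\begin{proof}
Put $Q=5/(5+\lambda)$ if $n=2$, and $Q=1$ if $n\ge3$. In both cases $Q$ is nondecreasing in $t$. We first verify that
\begin{equation}\label{three}
C(1-Q)\le\lambda Q,\qquad 2S<3\lambda,\qquad 6QS<C+4\lambda.
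\end{equation}

Let $n\ge3$. The first inequality is trivial. By \eqref{ap3}, $C\le\frac{14}9n$, so $2S\le\frac{56}{27}\lambda<3\lambda$. Moreover, since $5C<8n$,
\[
6S-4\lambda\le\frac{4\lambda}{n}(C-n)\le\frac83(C-n)_+<C.
\]

Let $n=2$, and put $M=(15+27\lambda)/(5+5\lambda)$. By \eqref{ap2}, the point $(C,S)$ lies in the triangle with vertices
\[
(0,0),\qquad (M,0),\qquad \frac{M}{24+11\lambda}\,(24,11\lambda).
\]
The first inequality in \eqref{three} says $C\le5$, and it holds because $M\le23/5$. The other two are linear in $(C,S)$ and hold at the first two vertices. At the third vertex they reduce to $165\lambda^2-69\lambda+30>0$, which is true, and to
\[
G(\lambda):=220\lambda^2+1800\lambda+\frac{1050}{\lambda}+\frac{1800}{\lambda^2}>4282.
\]
The function $G$ is convex, with $G(5/4)=4585.75$ and $G'(5/4)=-165.2$. Its tangent line at $5/4$ shows that $G>4460$ on $(0,2]$. This proves \eqref{three}.

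We now claim that for all $t$
\begin{equation}\label{region}
\rho>0,\qquad \beta-\rho<\ell/3.
\end{equation}
This holds near $-\infty$, where $\rho\sim\ell$ and $\beta\sim\frac{n-1}{n+1}\ell$. Suppose that it fails for the first time at $t_1$. On $(-\infty,t_1]$ we have $\beta=\av{C\rho}>0$, and hence $\rho\le\ell$. Consequently
\[
\big(y(\beta-Q\ell)\big)^{\cdot}=y\big(C\rho-CQ\ell-(Q\ell)^{\cdot}\big)\le y\ell\big(C(1-Q)-\lambda Q\big)\le0,
\]
so $\beta\le Q\ell$ on this interval. If $\rho(t_1)=0$, then $\beta(t_1)\le\ell(t_1)/3$, and at $t_1$
\[
\dot\rho\ge\frac\ell3(3\lambda-2S)>0.
\]
If $\beta-\rho=\ell/3$ at $t_1$, then at that point
\[
\Big(\beta-\rho-\frac\ell3\Big)^{\cdot}=-\frac{C\ell}3-\frac{4\lambda\ell}{3}+2S\beta\le\frac\ell3(6QS-C-4\lambda)<0.
\]
Neither is possible at a first exit time. So \eqref{region} holds for all $t$, and $\beta=\av{C\rho}>0$.
\end{proof}

\subsection{The limit of large frequency}
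The last lemma is needed only for Theorem~\ref{thm:excited}.

\begin{lemma}\label{lem:many}
For fixed $a>0$, the number of zeros of $\phi$ tends to infinity as $\omega\to\infty$.
\end{lemma}

\begin{proof}
By scaling we may work with the parameters $(a,1,\eps)$, where $\eps=\omega^{-2}\to0$. For $\eps=0$ we still have \eqref{amp}, \eqref{riccati} and \eqref{avS}, together with
\[
r^{n-1}\le y\le\sigma r^{n-1},\qquad C\ge n-1,\qquad |\phi|\le a,\qquad S\le a^2r^{2n}/y^2.
\]
So the solution with $\eps=0$ is global and has simple zeros. By continuous dependence, it suffices to show that it has infinitely many.

We first bound $C$. Put $v=C-n+1\ge0$. Then $v$ and $S$ vanish at $-\infty$, and
\[
\dot v=C(S-v),\qquad \dot S\le2S(1-v).
\]
Where $S\ge3v$, we have $(S-3v)^{\cdot}\le2S-3(S-v)\le0$. Hence $S\le3v$ everywhere. Where $S\ge C$, it follows that $3v\ge S\ge1+v$, so that $(\log(S/C))^{\cdot}\le2-v-S\le0$. Hence $S\le C$ everywhere. Now $S$ can increase only where $C<n$, so $S\le n$. Similarly $v$ can increase only where $v<S$, so $v\le n$.

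Suppose that $\phi$ has finitely many zeros. After a change of sign, $\phi>0$ and $p$ is strictly decreasing for large $t$. We show that $S$ is integrable. If $p$ stays positive, then $\phi$ is bounded below and $\dot p=-r^{2n}\phi/y$ is integrable at $+\infty$. Then so is $S\le a^2r^{2n}/y^2$. Otherwise $p<0$ from some $t_0$ on, and $-p\ge a^{-1}\int_{t_0}^tyD$. In this case $\av D\le-a\dot\phi+O(1/y)$ is integrable at $+\infty$. By \eqref{avS} and the bound on $C$, so is $S$.

Thus $\sigma$ is bounded, and \eqref{riccati} gives $\dot u\ge c\,(r^{n+1}+r^{1-n}u^2)$ for large $t$, with $c>0$. The first term forces $u\gtrsim r^{n+1}$. The second gives $(1/u)^{\cdot}\le-c\,r^{1-n}$, and integrating to infinity yields $u\lesssim r^{n-1}$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:excited}}

\subsection{The sign of the variation}
We can now carry out the argument sketched in the overview.

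\begin{proposition}\label{prop:sign}
At every ground state, $\partial_aL>0$ and $\partial_\omega L<0$.
\end{proposition}

\begin{proof}
Take either of the two variations $\delta$. By \eqref{start} and \eqref{wronsk}, $b$ and $W$ are positive near $-\infty$. Let $t_1$ be any time such that $W\ge0$ on $(-\infty,t_1]$. Since $\phi>0>p$, \eqref{wronsk} shows that $x$ is nondecreasing on this interval. It is also nonnegative, because $x(-\infty)=1-\mu$. By Lemma~\ref{lem:apriori}, $S\le C$. By \eqref{osc} and \eqref{betarho}, the pair
\[
\big(b-\mu\beta,\ s+\mu\ell-\mu\rho\big)
\]
satisfies the hypotheses of Lemma~\ref{lem:monotone}. Together with Lemma~\ref{lem:cosmo}, this gives $b\ge\mu\beta\ge0$ on $(-\infty,t_1]$. Hence $W$ is nondecreasing there, and $W(t_1)>0$.

It follows that $W$ has no first zero, so it is positive and nondecreasing for all $t$. On the other hand, by Lemma~\ref{lem:basic},
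\[
W=\phi\,\delta p-p\,\delta\phi\longrightarrow-p_\infty\,\delta L\qquad(t\to\infty),
\]
with $p_\infty<0$. Therefore $\delta L>0$. This means $\partial_aL>0$ and $\partial_\eps L>0$, and \eqref{scaling} finishes the proof.
\end{proof}

\subsection{Existence}
Fix $a>0$ and $k\ge0$. Let $N(\omega)$ be the number of zeros of $\phi$, which is finite by Lemma~\ref{lem:basic}. The set $\{\omega:N(\omega)\ge k+1\}$ is open by Lemma~\ref{lem:count}, nonempty by Lemma~\ref{lem:many}, and contained in $(d,\infty)$ by Lemma~\ref{lem:freq}(i). Let $\omega_*$ be its infimum.

Then $N(\omega_*)\le k$, while $N\ge k+1$ at frequencies arbitrarily close to $\omega_*$. By Lemma~\ref{lem:count}, this is possible only if $N(\omega_*)=k$ and $(-1)^kL<0$ at those frequencies. Since $(-1)^kL(a,\omega_*)\ge0$ and $L$ is continuous, $L(a,\omega_*)=0$. So there is a boson star with exactly $k$ zeros. This proves Theorem~\ref{thm:excited} and the existence statement in Theorem~\ref{thm:main}.

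\subsection{Uniqueness}
Fix $a>0$, and suppose that $\omega_1<\omega_2$ both give ground states. By Proposition~\ref{prop:sign}, $L<0$ just to the right of $\omega_1$, so $N\ge1$ there. Hence
\[
\omega_*=\inf\{\omega>\omega_1:N(\omega)=0\}
\]
lies in $(\omega_1,\omega_2]$. The set $\{N=0\}$ is closed, so $N(\omega_*)=0$ and $L(a,\omega_*)\ge0$. Just to the left of $\omega_*$ we have $N\ge1$, and therefore $L<0$ by Lemma~\ref{lem:count}. Thus $L(a,\omega_*)=0$, and $\omega_*$ gives a ground state with $\partial_\omega L\ge0$. This contradicts Proposition~\ref{prop:sign}. So the ground state frequency $\omega_0(a)$ is unique.

\subsection{The curve of ground states}
By Lemma~\ref{lem:count}, every zero of $L$ close to a ground state is again a ground state. The implicit function theorem and Proposition~\ref{prop:sign} now show that $\omega_0$ is $C^1$, with
\[
\omega_0'(a)=-\frac{\partial_aL}{\partial_\omega L}>0.
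\]
The bounds in Theorem~\ref{thm:main} are those of Lemma~\ref{lem:freq}. They imply that $\omega_0(a)\to d$ as $a\to0$ and that $\omega_0(a)\to\infty$ as $a\to\infty$. Hence $\omega_0$ is a diffeomorphism of $(0,\infty)$ onto $(d,\infty)$, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
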